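\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dgm}{dgm}
\DeclareMathOperator{\QCoh}{QCoh}
\newcommand{\cat}{\mathscr}
\newcommand{\op}{\mathrm{op}}
\newcommand{\kk}{\mathbf k}
\newcommand{\fB}{\mathfrak B}
\newcommand{\D}{\mathsf D}
\newcommand{\Ddg}{\mathsf D_{\mathrm{dg}}}
\newcommand{\Cdg}{\mathsf C_{\mathrm{dg}}}
\newcommand{\Hqe}{\mathsf{Hqe}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Uniqueness of dg-lifts via restriction to the heart}
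\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Genovese's theorem that derived pushforward and pullback along a flat morphism of separated Noetherian schemes have unique dg-lifts. A degreewise split exact sequence, available for every complex, shows that a quasi-functor into a derived category is determined by the restriction of its bimodule to the heart. The same argument covers unbounded and bounded below derived categories.
\end{abstract}

\maketitle

\section*{Introduction}

The derived category of a scheme records only the cohomology of the complexes of morphisms between its objects. A \emph{dg-enhancement} \cite{BK} retains the complexes themselves, and with them the possibility of forming cones functorially. For the derived category of an abelian category, any two enhancements are quasi-equivalent \cite{LO,CS-Groth,CNS}.

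Functors are less rigid. A \emph{dg-lift} of a triangulated functor is a quasi-functor between the enhancements which induces it. Even for smooth projective varieties, dg-lifts may fail to exist \cite{RVdBN} or to be unique \cite{CS-nonunique}. In geometric situations dg-lifts correspond to \emph{Fourier--Mukai kernels} \cite{Toen,LS}, so their uniqueness decides whether a functor remembers its kernel.

The purpose of this paper is to give a simple proof of the following result of Genovese \cite{Gen}. Schemes are over a field.

\begin{theorem*}[Theorem \ref{theorem:geometric}, Corollary \ref{corollary:kernels}]
For a flat morphism $f\colon X\to Y$ of separated Noetherian schemes, each of the four functors
\begin{align*}
\mathbb Rf_*&\colon \D(\QCoh(X))\to \D(\QCoh(Y)), & f^*&\colon \D(\QCoh(Y))\to \D(\QCoh(X)),\\
\mathbb Rf_*&\colon \D^+(\QCoh(X))\to \D^+(\QCoh(Y)), & f^*&\colon \D^+(\QCoh(Y))\to \D^+(\QCoh(X))
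\end{align*}
has exactly one dg-lift up to isomorphism. When $X$ and $Y$ are quasi-projective, each of the first two has exactly one Fourier--Mukai kernel up to isomorphism.
\end{theorem*}

The proof in \cite{Gen} restricts a dg-lift to injective objects. It recovers the bounded below part by the reconstruction theorem for t-structures of \cite{GLVdB}. It then reaches unbounded complexes through Krause's recollement for the homotopy category of injectives \cite{Krause} and a construction of dg-functors as limits over brutal truncations.

We restrict the other variable, and we keep all sheaves. A dg-lift of $\mathbb Rf_*$ is a bimodule $F(B,A)$ whose cohomology is $\Hom(f^*B,A[n])$. Let $B$ run through the quasi-coherent sheaves on $Y$. There are no negative extensions between the sheaves $f^*B$, so a truncation shows that the restricted bimodule does not depend on the lift (Lemma \ref{lemma:linear}). The restricted bimodule in turn determines $F$ (Proposition \ref{proposition:extension}). The reason is that every complex, bounded or not, is covered by its two-term subcomplexes $B^n\to\ker d^{n+1}$, and the Mayer--Vietoris sequence of this cover splits in each degree. Beyond these two steps, uniqueness of dg-lifts requires only the basic formalism of quasi-functors and dg-quotients recalled in \S\ref{section:preliminaries}.

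Several ingredients have precedents. Vologodsky \cite{Vol} studies quasi-functors by restricting their bimodules to the hearts and sheafifying; his Theorem 2 already implies the bounded below case. Lemma \ref{lemma:linear} is essentially in \cite[\S4]{Gen-uniqueness}, with an $A_\infty$ proof, and the truncation we use instead goes back to Lunts and Orlov \cite{LO}. Our Mayer--Vietoris sequence is a variant of the fact that complexes with zero differential generate the homotopy category of an abelian category in three steps; see Canonaco, Neeman and Stellari \cite{CNS}, who trace it to Kelly and Krause. The plan of extending a zig-zag of quasi-isomorphisms between contravariant functors is that of \cite[\S3]{Gen}. Finally, a known way to control functors on an unbounded derived category is to present it as a localization of a derived category of modules, by means of the Gabriel--Popescu theorem \cite{LO,CS-Groth}, \cite[Appendix C]{Lurie}. The Mayer--Vietoris sequence makes such a presentation unnecessary.

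\section{Preliminaries}\label{section:preliminaries}

Categories and functors are linear over a field $\kk$, and schemes are $\kk$-schemes. As usual, we pass to a larger universe in order to regard our dg-categories as small.

\subsection{Dg-categories and quasi-functors}
Our general reference is \cite{Keller}. We write $\dgm(\cat B)$ for the dg-category of right $\cat B$-dg-modules. An \emph{$\cat A$-$\cat B$-bimodule} $F$ consists of complexes $F(B,A)$ which are dg-functorial, contravariantly in $B\in\cat B$ and covariantly in $A\in\cat A$. \emph{Maps} of modules or bimodules are closed and of degree $0$. We write $F\cong G$ if $F$ and $G$ are isomorphic in the derived category of bimodules. By the calculus of fractions, this means that there are quasi-isomorphisms
\[
F\longrightarrow N\longleftarrow G.
\]

\subsubsection{Quasi-functors}
A \emph{quasi-functor} $F\colon\cat A\to\cat B$ is a bimodule such that each $F(-,A)$ is quasi-isomorphic to a representable module. It is a \emph{dg-lift} of a functor $T\colon H^0(\cat A)\to H^0(\cat B)$, and we write $H^0(F)\cong T$, if
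\[
H^0(F(B,A))\cong H^0(\cat B)(B,TA)
\]
naturally in $A$ and $B$. We never need this isomorphism to be compatible with shifts.

Let $\Hqe$ be the localization of the category of dg-categories at the quasi-equivalences. We use the two standard descriptions of its morphisms.
\begin{itemize}
\item Morphisms $\cat A\to\cat B$ in $\Hqe$ are the isomorphism classes of quasi-functors, compatibly with $H^0$. A dg-functor $u$ corresponds to the bimodule $\cat B(-,u(-))$, and precomposition with a dg-functor corresponds to restriction of bimodules \cite[\S4]{Toen}, \cite[\S4]{Keller}.
\item Every morphism in $\Hqe$ has the form $uq^{-1}$, where $u$ is a dg-functor and $q$ is a quasi-equivalence. Indeed, every object is fibrant in the model structure of \cite{Tab-model}.
\end{itemize}

\subsubsection{Opposites and adjoints}
The involution $\cat A\mapsto\cat A^{\op}$ preserves quasi-equivalences, so it acts on $\Hqe$. Hence isomorphism classes of dg-lifts of $T$ and of $T^{\op}$ are in bijection.

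An $\cat A$-$\cat B$-bimodule $F$ can also be read as a $\cat B^{\op}$-$\cat A^{\op}$-bimodule, by exchanging the order of its variables. We denote this \emph{transpose} by $F^t$. The next lemma is well known; compare \cite{Gen-adjunctions}.

\begin{lemma}\label{lemma:adjoints}
Let $\cat A$ and $\cat B$ be pretriangulated, and let $R\colon H^0(\cat A)\to H^0(\cat B)$ have a left adjoint $L$. A bimodule $F$ is a dg-lift of $R$ if and only if $F^t$ is a dg-lift of $L^{\op}$. In particular, isomorphism classes of dg-lifts of $R$ and of $L$ are in bijection.
\end{lemma}

\begin{proof}
If $F$ lifts $R$, adjunction gives $H^0(F(B,A))\cong H^0(\cat A)(LB,A)$, naturally in both variables. So we only need to see that $F^t$ is a quasi-functor. Fix $B$ and choose a cycle in $F(B,LB)$ whose class corresponds to $1_{LB}$. By the Yoneda lemma it defines a map of dg-modules $\cat A(LB,-)\to F(B,-)$, which is bijective on $H^0$ at every object of $\cat A$. Since $\cat A$ has shifts up to homotopy equivalence, this map is bijective on every $H^n$. The converse is the same argument for the adjunction $R^{\op}\dashv L^{\op}$.
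\end{proof}

\subsection{Derived dg-categories}\label{subsection:derived}
Let $\fB$ be an abelian category and let $?\in\{\emptyset,+\}$. We denote by $\Cdg^?(\fB)$ the dg-category of all complexes, respectively of bounded below complexes. It contains $\fB$ as the full dg-subcategory of complexes concentrated in degree $0$.

Dg-lifts are taken with respect to the usual enhancement of $\D^?(\fB)$, the Drinfeld quotient by the acyclic complexes. It comes with a dg-functor
\[
\delta\colon\Cdg^?(\fB)\to\Ddg^?(\fB)
\]
inducing the Verdier quotient on $H^0$. Its universal property says that a morphism in $\Hqe$ out of $\Cdg^?(\fB)$ whose $H^0$ annihilates the acyclic complexes factors uniquely through $\delta$ \cite[1.6.2]{Drinfeld}, \cite{Tab-quotient}. In particular, $\delta$ is an epimorphism in $\Hqe$, and so is $\delta^{\op}$.

\begin{definition}
A termwise direct sum $K=\bigoplus_{n\in\mathbb Z}K_n$ in $\Cdg^?(\fB)$ is \emph{locally finite} if in each degree only finitely many summands are nonzero. A right $\Cdg^?(\fB)$-dg-module $M$ is \emph{continuous} if $M(K)\to\prod_nM(K_n)$ is a quasi-isomorphism for every such sum.
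\end{definition}

\section{Results on uniqueness of dg-lifts}\label{section:results}

\subsection{Setup}\label{subsection:setup}
Let $\fB$ be an abelian category with exact countable direct sums. Then termwise countable sums of complexes are coproducts in $\D(\fB)$ \cite[Tag 0A5L]{Stacks}. Those which are bounded below are also coproducts in the full subcategory $\D^+(\fB)$.

Let $\cat A$ be a pretriangulated dg-category, let $?\in\{\emptyset,+\}$, and let
\[
R\colon H^0(\cat A)\to\D^?(\fB)
\]
be a functor with a left adjoint $L$ such that
\begin{equation}\label{equation:vanishing}
H^n(\cat A(LB,LB'))=0\qquad\text{for all }B,B'\in\fB\text{ and }n<0.
\end{equation}
Condition \eqref{equation:vanishing} holds whenever $L$ sends $\fB$ into the heart of a t-structure. In particular, it holds if $L$ is t-exact, so our setup includes that of \cite[\S2.1]{Gen}.

\subsection{Uniqueness of dg-lifts on a linear category}
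We view a $\kk$-linear category as a dg-category concentrated in degree $0$.

\begin{lemma}\label{lemma:linear}
Let $\mathbf B$ be a $\kk$-linear category, $\cat T$ a dg-category, and $T\colon\mathbf B\to H^0(\cat T)$ a functor such that $H^n(\cat T(TB,TB'))=0$ for all $B,B'\in\mathbf B$ and $n<0$. Then any two dg-lifts of $T$ are isomorphic.
\end{lemma}

\begin{proof}
Let $\cat E\subseteq\cat T$ be the full dg-subcategory of objects isomorphic in $H^0(\cat T)$ to some $TB$. Let $\tau_{\leq0}\cat E\subseteq\cat E$ be obtained by keeping only the morphisms of negative degree and the closed morphisms of degree $0$. Consider the projection and the inclusion
\[
H^0(\cat E)\xleftarrow{\ \pi\ }\tau_{\leq0}\cat E\xrightarrow{\ \iota\ }\cat T.
\]
By hypothesis, $\pi$ is a quasi-equivalence. We regard $T$ as a dg-functor $\mathbf B\to H^0(\cat E)$ and show that every dg-lift of $T$ equals $\iota\pi^{-1}T$ in $\Hqe$.

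Write the dg-lift as $uq^{-1}$, with $q\colon\cat P\to\mathbf B$ a quasi-equivalence and $u\colon\cat P\to\cat T$ a dg-functor, so that $H^0(u)\cong TH^0(q)$. The inclusion $\tau_{\leq0}\cat P\to\cat P$ is a quasi-equivalence, so we may assume $\cat P=\tau_{\leq0}\cat P$. Then $u=\iota v$ for a dg-functor $v\colon\cat P\to\tau_{\leq0}\cat E$. The dg-functors $\pi v$ and $Tq$ are the composites of the projection $\cat P\to H^0(\cat P)$ with $H^0(u)$ and $TH^0(q)$, respectively. They are therefore isomorphic, and so equal in $\Hqe$. This gives $uq^{-1}=\iota vq^{-1}=\iota\pi^{-1}T$.
\end{proof}

\subsection{Uniqueness of dg-lifts on derived categories}
The next theorem contains \cite[Corollary 2.2 and Theorem 2.3]{Gen}. Its proof uses Proposition \ref{proposition:extension}, which is proved independently in \S\ref{section:extension}.

\begin{theorem}\label{theorem:main}
In the setup of \S\ref{subsection:setup}, any two dg-lifts $F,G\colon\cat A\to\Ddg^?(\fB)$ of $R$ are isomorphic.
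\end{theorem}

\begin{proof}
Consider the $\cat A$-$\Cdg^?(\fB)$-bimodules
\[
F'(K,A)=F(\delta K,A),\qquad G'(K,A)=G(\delta K,A).
\]
For fixed $A$, both have $n$-th cohomology $\Hom_{\D^?(\fB)}(K,RA[n])$, naturally in $K$. Since locally finite sums are coproducts in $\D^?(\fB)$, the modules $F'(-,A)$ and $G'(-,A)$ are continuous.

By Lemma \ref{lemma:adjoints}, $F^t$ and $G^t$ are dg-lifts of $L^{\op}$. Their restrictions to $\fB^{\op}$ are thus dg-lifts of $(L|_{\fB})^{\op}\colon\fB^{\op}\to H^0(\cat A^{\op})$. By \eqref{equation:vanishing} and Lemma \ref{lemma:linear} they are isomorphic. In other words, $F'|_{\fB}\cong G'|_{\fB}$.

Proposition \ref{proposition:extension} now gives $F'\cong G'$, that is, $F^t\delta^{\op}=G^t\delta^{\op}$ in $\Hqe$. As $\delta^{\op}$ is an epimorphism, $F^t\cong G^t$, and hence $F\cong G$.
\end{proof}

\begin{remark}
The theorem remains true for any other enhancement of $\D^?(\fB)$. By \cite{CNS}, such an enhancement is isomorphic in $\Hqe$ to the usual one in a way that preserves the isomorphism class of every object of $\D^?(\fB)$. Transport along this isomorphism does not affect \eqref{equation:vanishing}. We will not use this.
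\end{remark}

\subsection{Applications}

\subsubsection{Uniqueness of dg-lifts}
Let $f\colon X\to Y$ be a flat morphism of separated Noetherian schemes. Direct sums in $\QCoh(Y)$ are exact. The functor $f^*\colon\QCoh(Y)\to\QCoh(X)$ is exact, so it acts termwise on derived categories. On the unbounded derived categories there are adjunctions
\[
f^*\dashv\mathbb Rf_*\dashv f^\times;
\]
see \cite{Neeman} for the second one. The first one restricts to the bounded below derived categories.

\begin{theorem}\label{theorem:geometric}
For $?\in\{\emptyset,+\}$, each of the functors
\[
\mathbb Rf_*\colon\D^?(\QCoh(X))\to\D^?(\QCoh(Y)),\qquad f^*\colon\D^?(\QCoh(Y))\to\D^?(\QCoh(X))
\]
has exactly one dg-lift up to isomorphism. In the unbounded case, so does $f^\times$.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma:adjoints}, it suffices to show that $f^*$ has at least one dg-lift and that $\mathbb Rf_*$ has at most one.

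Termwise pullback is a dg-functor $\Cdg^?(\QCoh(Y))\to\Cdg^?(\QCoh(X))$ which preserves acyclic complexes. It therefore descends to the dg-quotients, where it gives a dg-lift of $f^*$.

Now take $\fB=\QCoh(Y)$, $\cat A=\Ddg^?(\QCoh(X))$, $R=\mathbb Rf_*$ and $L=f^*$. Condition \eqref{equation:vanishing} holds because $f^*$ sends sheaves to sheaves. By Theorem \ref{theorem:main}, any two dg-lifts of $\mathbb Rf_*$ are isomorphic.
\end{proof}

\subsubsection{Uniqueness of Fourier--Mukai kernels}
An object $\mathcal E\in\D(\QCoh(X\times Y))$ is a \emph{Fourier--Mukai kernel} of any functor isomorphic to
\[
\Phi_{\mathcal E}=\mathbb R(p_Y)_*\bigl(\mathcal E\otimes^{\mathbb L}p_X^*(-)\bigr),
\]
where $p_X$ and $p_Y$ are the projections. We pass from dg-lifts to kernels by the same dictionary as \cite{Gen}. Assume:
\begin{itemize}
\item[($*$)] $X$ and $Y$ are separated and Noetherian, $X\times Y$ is Noetherian, and every perfect complex on $X$ or on $Y$ is quasi-isomorphic to a bounded complex of vector bundles.
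\end{itemize}
This holds for quasi-projective $X$ and $Y$. Under ($*$), \cite[Theorem 8.9]{Toen} and \cite[Theorem 1.1]{LS} give a bijection from isomorphism classes in $\D(\QCoh(X\times Y))$ to isomorphism classes of quasi-functors $\Ddg(\QCoh(X))\to\Ddg(\QCoh(Y))$ whose $H^0$ preserves direct sums. It sends $\mathcal E$ to a dg-lift of $\Phi_{\mathcal E}$.

\begin{corollary}\label{corollary:kernels}
Suppose that $X$ and $Y$ satisfy \textup{($*$)} and that $f\colon X\to Y$ is flat. On the unbounded derived categories, each of $\mathbb Rf_*$ and $f^*$ has exactly one Fourier--Mukai kernel up to isomorphism.
\end{corollary}

\begin{proof}
Both functors are left adjoints, so they preserve direct sums. The bijection above, with $X$ and $Y$ exchanged in the case of $f^*$, identifies their kernels with their dg-lifts. Apply Theorem \ref{theorem:geometric}.
\end{proof}

\section{Extending isomorphisms from the heart}\label{section:extension}

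\subsection{The result}
In this section $\fB$ is any abelian category, $\cat C=\Cdg^?(\fB)$ with $?\in\{\emptyset,+\}$, and $\cat A$ is any dg-category.

\begin{proposition}\label{proposition:extension}
Let $F$ and $G$ be $\cat A$-$\cat C$-bimodules such that $F(-,A)$ and $G(-,A)$ are continuous for every $A\in\cat A$. If $F|_{\fB}\cong G|_{\fB}$, then $F\cong G$.
\end{proposition}

\subsection{A Mayer--Vietoris sequence}
Let $K\in\cat C$. Write $i\colon Z^n\hookrightarrow K^n$ for the kernel of $d^n$, and let
\[
U_n=\bigl(K^n\xrightarrow{\ d^n\ }Z^{n+1}\bigr)
\]
be the indicated subcomplex of $K$, in degrees $n$ and $n+1$. The complex $Z^n[-n]$ is a subcomplex of both $U_{n-1}$ and $U_n$. Taking the difference of these two inclusions, and then the sum of the inclusions $U_n\subseteq K$, we obtain chain maps
\begin{equation}\label{equation:MV}
0\longrightarrow\bigoplus_{n\in\mathbb Z}Z^n[-n]\longrightarrow\bigoplus_{n\in\mathbb Z}U_n\longrightarrow K\longrightarrow0.
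\end{equation}
Both sums are locally finite, and they are bounded below if $K$ is. In degree $n$ the sequence is
\[
0\longrightarrow Z^n\xrightarrow{\ \binom{1}{-i}\ }Z^n\oplus K^n\xrightarrow{\ (i\ \ 1)\ }K^n\longrightarrow0,
\]
which is split exact.

\begin{lemma}\label{lemma:detection}
Let $u\colon M\to M'$ be a map of continuous right $\cat C$-dg-modules. If $u_B$ is a quasi-isomorphism for every $B\in\fB$, then $u$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $\cat S$ be the class of complexes $K\in\cat C$ for which $u_K$ is a quasi-isomorphism. It contains $\fB$ and is closed under shifts. It is closed under locally finite sums, by continuity and exactness of products of vector spaces. A dg-module sends a degreewise split exact sequence in $\cat C$ to a short exact sequence of complexes, because the splittings are morphisms of $\cat C$, though not necessarily closed ones. So if two terms of such a sequence lie in $\cat S$, the third does too.

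Now let $K\in\cat C$. Each $Z^n[-n]$ lies in $\cat S$. So does each $U_n$, being a degreewise split extension of $K^n[-n]$ by $Z^{n+1}[-n-1]$. Hence the first two terms of \eqref{equation:MV} lie in $\cat S$, and therefore $K\in\cat S$.
\end{proof}

\subsection{The proof of Proposition \ref{proposition:extension}}
Choose quasi-isomorphisms of $\cat A$-$\fB$-bimodules
\[
F|_{\fB}\xrightarrow{\ u\ }N\xleftarrow{\ v\ }G|_{\fB}.
\]
For $K\in\cat C$, let $h_K$ be the restriction of $\cat C(-,K)$ to $\fB$. Its component of degree $j$ is $\fB(-,K^j)$. Define an $\cat A$-$\cat C$-bimodule by the ordinary, underived, hom complex
\[
\widehat N(K,A)=\dgm(\fB)\bigl(h_K,N(-,A)\bigr).
\]
If $K=\bigoplus_nK_n$ is locally finite, then $h_K=\bigoplus_nh_{K_n}$, because the sum is finite in each degree. Thus $\widehat N(K,A)=\prod_n\widehat N(K_n,A)$, and $\widehat N(-,A)$ is continuous.

The Yoneda lemma, restriction to $\fB$ and composition with $u$ give a map of bimodules $\widehat u\colon F\to\widehat N$:
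\[
F(K,A)=\dgm(\cat C)\bigl(\cat C(-,K),F(-,A)\bigr)\longrightarrow\dgm(\fB)\bigl(h_K,F(-,A)|_{\fB}\bigr)\longrightarrow\widehat N(K,A).
\]
For $K\in\fB$ the module $h_K$ is representable, so the Yoneda lemma identifies $\widehat N(K,A)$ with $N(K,A)$ and $\widehat u$ with $u$. Lemma \ref{lemma:detection}, applied for each $A$, shows that $\widehat u$ is a quasi-isomorphism. The same construction applies to $v$, and we obtain quasi-isomorphisms
\[
F\xrightarrow{\ \widehat u\ }\widehat N\xleftarrow{\ \widehat v\ }G.
\]
Hence $F\cong G$. \qed

\end{document}
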